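\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Cl}{\operatorname{Cl}}

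\def \ge {\geqslant}
\def \le {\leqslant}


\title{Quotients of Severi--Brauer varieties of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Trepalin, the quotient of a non-trivial Severi--Brauer surface
by a finite group is rational if the order of the group is divisible by $3$,
and is birational to the original surface otherwise. We determine the odd prime
degrees~$p$ to which this extends: the first assertion fails for
every $p\ge 5$, and the second one holds exactly for $p\le 19$.
We also give a rationality criterion for quotients that covers all finite groups
when $p\le 19$, and all finite abelian groups for every odd prime~$p$.
\end{abstract}

\maketitle

\section{Introduction}

A variety without rational points may have a rational quotient by a finite
group. The first varieties on which one can study this phenomenon are the
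non-trivial Severi--Brauer varieties, that is, the forms of projective spaces
that have no points over the base field. The \emph{degree} of such a variety is
its dimension plus one. Finite groups acting on them were classified by
C.\,Shramov \cite{Shramov} in degree~$3$, and by A.\,Sonina \cite{Sonina} in
every odd prime degree; see \cite{SV} for the case of the field~$\QQ$.
In degree $3$ the quotients were described by A.\,Trepalin.

\begin{theorem}[{\cite{Trepalin}}]\label{theorem:Trepalin}
Let $X$ be a non-trivial Severi--Brauer surface over a field of characteristic
zero, and let $G\subset\Aut(X)$ be a finite subgroup.
If $|G|$ is divisible by $3$, then $X/G$ is rational.
Otherwise $X/G$ is birational to~$X$.
\end{theorem}

The purpose of this paper is to find out whether this dichotomy survives when
$3$ is replaced by an arbitrary odd prime $p$. We do not know of any earlier
work on this question for $p\ge 5$. There turn out to be two obstructions, and
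both of them vanish for surfaces. The first one depends on the base field~$k$:
it is present if $\zeta+\zeta^{-1}\notin k$, where $\zeta$ is a primitive $p$-th
root of unity. The second one is an ideal class of the ring
$$
\Lambda=\ZZ[s]/(1+s+\ldots+s^{p-1})
$$
of $p$-th cyclotomic integers.

To define this class, consider a finite group $G$ of automorphisms of a
non-trivial Severi--Brauer variety of degree $p$ over $k$. Let $n$ be the
largest divisor of $|G|$ coprime to~$p$. If $n=1$, put $\aaa(G)=\Lambda$.
If $n>1$, then the $n$-th roots of unity generate a cyclic extension of $k$ of
degree $p$, see Lemma~\ref{lemma:G0}. A generator of its Galois group raises
these roots to some power $c$, and we put
$$
\aaa(G)=(n,\ s-c)\subset\Lambda.
$$
Another generator gives a conjugate ideal, so the property of $\aaa(G)$ to be
principal does not depend on this choice. Our main result is as follows.

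\begin{theorem}\label{theorem:main}
Let $X$ be a non-trivial Severi--Brauer variety of odd prime degree~$p$ over a
field $k$ of characteristic zero, and let $G\subset\Aut(X)$ be a finite
subgroup.
\begin{itemize}
\item[(i)] Let $|G|$ be coprime to $p$. If $\aaa(G)$ is principal, then $X/G$
is birational to~$X$. Otherwise $X/G$ is not stably birational to any
Severi--Brauer variety, trivial or not.

\item[(ii)] Let $|G|$ be divisible by $p$, and let $\zeta+\zeta^{-1}\notin k$.
Then $X/G$ is unirational but not stably rational.

\item[(iii)] Let $|G|$ be divisible by $p$, and let $\zeta+\zeta^{-1}\in k$.
If $\aaa(G)$ is principal, then $X/G$ is rational. If $\aaa(G)$ is not
principal and $G$ is abelian, then $X/G$ is not stably rational.
\end{itemize}
\end{theorem}

The ring $\Lambda$ is a principal ideal domain if and only if $p\le 19$,
see \cite[Theorem~11.1]{Washington}. Hence for these primes we get a complete
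answer, which for $p=3$ is Theorem~\ref{theorem:Trepalin}.

\begin{corollary}\label{corollary:small}
In the setting of Theorem~\ref{theorem:main}, let $p\le 19$.
If $p$ does not divide~$|G|$, then $X/G$ is birational to $X$.
If $p$ divides $|G|$, then rationality and stable rationality of $X/G$ are both
equivalent to the condition $\zeta+\zeta^{-1}\in k$.
\end{corollary}

Both obstructions occur over number fields. Thus the first assertion of
Theorem~\ref{theorem:Trepalin} extends to no prime $p\ge 5$, and the second one
extends to no prime~\mbox{$p\ge 23$}.

\begin{corollary}\label{corollary:failure}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] If $p\ge 5$, then every non-trivial Severi--Brauer variety of degree
$p$ over $\QQ$ has an automorphism of order $p$ such that the quotient is not
stably rational.

\item[(ii)] If $p\ge 23$, then there are a number field $k$ containing $\zeta$,
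a non-trivial Severi--Brauer variety $X$ of degree $p$ over $k$, a prime
$\ell\neq p$, and cyclic groups $G'\subset G\subset\Aut(X)$ of orders $\ell$ and
$p\ell$, such that $X/G'$ is not stably birational to $X$, and $X/G$ is not
stably rational.
\end{itemize}
\end{corollary}

Theorem~\ref{theorem:main} leaves one case undecided: $G$ is non-abelian,
$\zeta+\zeta^{-1}\in k$, and $\aaa(G)$ is not principal. We are not able to
settle it. It is tied to Noether's problem for metacyclic groups over
algebraically closed fields, see Remark~\ref{remark:Noether}.

Our tools come from the birational geometry of algebraic tori. The model of a
cyclic Severi--Brauer variety by a norm equation, and its monomial
transformations, go back to \cite{Amitsur} and \cite{Roquette}. The ideal class
obstruction is the one found by R.\,Swan~\cite{Swan} and V.\,Voskresenskii
(see \cite{Voskresenskii}). The other obstruction is of the kind that
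distinguishes dihedral groups from other metacyclic groups in the work of
S.\,Endo and T.\,Miyata \cite{EM}. The rationality construction uses a special
case of a theorem of A.\,Klyachko \cite{Klyachko}.

\smallskip
The paper is organized in the following way.
In Section~\ref{section:groups} we bring a finite group of automorphisms to a
normal form. In Section~\ref{section:models} we write down affine models of the
quotients. In Section~\ref{section:rational} we treat the cases when the
quotient is rational or birational to $X$. In
Section~\ref{section:obstructions} we compute the two obstructions.
In Section~\ref{section:proof} we deduce Theorem~\ref{theorem:main} and
Corollary~\ref{corollary:failure}.

\smallskip
\textbf{Notation and conventions.}
Everywhere $p$ is an odd prime, $k$ is a field of characteristic zero with
algebraic closure $\bar{k}$, and $\zeta\in\bar{k}$ is a primitive $p$-th root
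of unity. We write $\mu_m$ for the group of $m$-th roots of unity.
Rationality and birationality are understood over $k$.

A \emph{permutation lattice} is a Galois module $\ZZ[\Omega]$, where $\Omega$ is
a finite set with a continuous action of $\Gal(\bar{k}/k)$. By $I_{\Omega}$ we
denote its sublattice of elements with zero sum of coefficients.
By $R_{F/k}$ we denote the Weil restriction of scalars.

We fix a central division algebra $A$ of degree $p$ over $k$, and denote by $X$
the variety of right ideals of $A$ of dimension $p(p-1)$. Every non-trivial
Severi--Brauer variety of degree $p$ arises in this way. The group
$\Aut(X)=A^*/k^*$ acts on the ideals by left multiplication.

\section{Finite groups of automorphisms}
\label{section:groups}

The aim of this section is to show that a non-trivial finite subgroup of
$A^*/k^*$ normalizes a cyclic subfield of $A$. This is close to the results of
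\cite{Shramov} and \cite{Sonina}; we include the proofs because we need the
precise form of the action.

Each element of $A\setminus k$ generates a maximal subfield, which has degree
$p$ over $k$. The reduced norm induces a homomorphism
$$
\nu\colon A^*/k^*\to k^*/k^{*p}.
$$

\begin{lemma}\label{lemma:elements}
Let $F\subset A$ be a maximal subfield, and let $g\in F^*/k^*$.
\begin{itemize}
\item[(i)] If $g$ has prime order $\ell\neq p$, then $F$ is generated by an
$\ell$-th root of unity. In particular, $F/k$ is Galois, and $\ell\neq 2$.

\item[(ii)] If $g$ has order $p$, then $\nu(g)\neq 1$.

\item[(iii)] A finite $p$-subgroup of $F^*/k^*$ has order at most $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in F^*$ represent $g$. In case (i) we have $x^\ell=a\in k^*$, so that
$\Nrd(x)^\ell=a^p$. Hence $a$ is an $\ell$-th power in $k$, and after rescaling
$x$ we get $x^\ell=1$. Since $F=k(x)$, this proves (i).

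In case (ii) we have $x^p=a\in k^*$. As $x$ has degree $p$ over $k$, the
polynomial $t^p-a$ is irreducible. Thus $\Nrd(x)=a$ is not a $p$-th power.

Since $\nu$ kills $p$-th powers, assertion (ii) shows that $F^*/k^*$ has no
elements of order~$p^2$, and that $\nu$ is injective on its $p$-subgroups.
If $x$ and $x'$ generated a subgroup of order $p^2$, then $x^p$ and $x'^p$ would
be independent in $k^*/k^{*p}$. They would stay independent over $k(\zeta)$,
whose degree is coprime to $p$. By Kummer theory, the degree of $F(\zeta)$ over
$k(\zeta)$ would be at least $p^2$, which is absurd.
\end{proof}

\begin{lemma}\label{lemma:normal-form}
Every non-trivial finite subgroup $G\subset A^*/k^*$ normalizes a maximal
subfield $L\subset A$ that is cyclic over $k$.
\end{lemma}

\begin{proof}
The order of $G$ is odd by Lemma~\ref{lemma:elements}(i), so $G$ is solvable
by~\cite{FT}. Therefore it has a non-trivial normal subgroup $H$ which is an
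elementary abelian $\ell$-group for some prime $\ell$.

Let $\ell\neq p$. The commutator of representatives of two elements of $H$ is a
scalar~$\lambda$. We have $\lambda^\ell=1$, and taking reduced norms we get
$\lambda^p=1$. So the representatives commute, and generate a maximal subfield
$L$ normalized by $G$. It is cyclic by Lemma~\ref{lemma:elements}(i).

Let $\ell=p$. The homomorphism $\nu$ is invariant under conjugation, and it is
injective on $H$ by Lemma~\ref{lemma:elements}(ii). Hence $H$ is central in
$G$. Let $x$ represent a non-trivial element of $H$, and put $b=x^p\in k^*$.
Then $G$ normalizes $F=k(x)$, and we are done if $F/k$ is Galois. Otherwise $F$
has no non-trivial automorphisms over $k$, so that $G\subset F^*/k^*$.
By Lemma~\ref{lemma:elements}(i),(iii), the group $G$ is generated by the class
of~$x$.

It remains to apply the usual proof of Albert's cyclicity criterion.
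Over $k'=k(\zeta)$ the algebra $A$ is split by the Kummer extension
$k'(\sqrt[p]{b})$, so its Brauer class is $\chi'\cup(b)$ for some
$\chi'\in H^1(k',\ZZ/p)$. The projection formula gives
$$
[k':k]\cdot[A]=\cores_{k'/k}(\chi')\cup(b).
$$
Since $[k':k]$ is coprime to $p$, we have $[A]=\chi\cup(b)$ for some
$\chi\in H^1(k,\ZZ/p)$. So $A$ is generated by a cyclic maximal subfield and an
element $y$ that normalizes it and satisfies $y^p=b$. By the Skolem--Noether
theorem $y$ is conjugate to $x$. Hence $x$ also normalizes a cyclic maximal
subfield.
\end{proof}

From now on we fix a non-trivial finite subgroup $G\subset A^*/k^*$, a field
$L$ as in Lemma~\ref{lemma:normal-form}, and a generator $\sigma$ of
$\Gal(L/k)$. The subgroup
$$
G_0=G\cap (L^*/k^*)
$$
is the kernel of the action of $G$ on $L$, so its index is $1$ or $p$. Write
$$
A=L\oplus yL\oplus\ldots\oplus y^{p-1}L,\qquad y^p=b\in k^*,
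$$
where $yxy^{-1}=\sigma(x)$ for $x\in L$. If $G\neq G_0$, we choose $y$ to
represent an element of~$G$. Since $A$ is a division algebra, $b$ is not a
$p$-th power in $k$. Put $m=|G_0|$, and let $n$ be the largest divisor of $|G|$
coprime to $p$.

\begin{lemma}\label{lemma:G0}
The map $x\mapsto x/\sigma^{-1}(x)$ identifies $G_0$ with $\mu_m\subset L^*$.
Let $\sigma$ act on $\mu_m$ as the $c$-th power. Then $s\mapsto c$ defines a
ring homomorphism $\Lambda\to\ZZ/m$; denote its kernel by $\bbb$.
\begin{itemize}
\item[(i)] If $n>1$, then $L=k(\mu_n)$. If in addition $G$ is abelian, then
$G=G_0$.

\item[(ii)] Either $m=n$ and $\bbb=\aaa(G)$, or $m=pn$ and
$\bbb=(1-s)\aaa(G)$. In the second case $\zeta\in k$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $x\mapsto x/\sigma^{-1}(x)$ commutes with $\sigma$ and embeds $L^*/k^*$
into the group of elements of $L$ of norm $1$. So the image of $G_0$ is $\mu_m$,
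and
\begin{equation}\label{eq:c}
1+c+\ldots+c^{p-1}\equiv 0\pmod m.
\end{equation}
This gives the homomorphism $\Lambda\to\ZZ/m$.

If $n>1$, then \eqref{eq:c} implies that $c\not\equiv 1\pmod n$. Thus $\mu_n$ is
not contained in $k$, and conjugation by $y$ acts on $G_0$ non-trivially.
This proves (i).

By Lemma~\ref{lemma:elements}(iii), one has $m=n$ or $m=pn$. The kernel of
$\Lambda\to\ZZ/n$ is $\aaa(G)$, and the kernel of the only homomorphism
$\Lambda\to\ZZ/p$ is $(1-s)$. These ideals are coprime, which gives the formulas
for $\bbb$. Finally, if $p$ divides $m$, then $L$ contains $\mu_p$. Since
$[k(\zeta):k]$ divides $p-1$, this forces $\zeta\in k$.
\end{proof}

\section{Affine models of the quotients}
\label{section:models}

Here we describe $X/G$ in terms of monomials. For $a\in k^*$, let
$Z(a)\subset R_{L/k}\Gm$ be the variety given by the equation $N_{L/k}(z)=a$.

\begin{lemma}\label{lemma:norm-model}
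There is a birational morphism $Z(b)\to X$ under which the class of $x\in L^*$
acts as multiplication by $x/\sigma^{-1}(x)$, and the class of $y$ acts
as~$\sigma$.
\end{lemma}

\begin{proof}
Over $\bar{k}$ we may identify $A$ with a matrix algebra so that $L$ consists of
diagonal matrices, and $y$ is a monomial matrix corresponding to a cycle of
length~$p$. For a diagonal matrix $z$, the matrix $y-z$ has determinant
$b-N_{L/k}(z)$ and rank at least $p-1$. Hence
$$
z\mapsto J_z=(y-z)A
$$
is a morphism from $Z(b)$ to $X$. For $x\in L$ and $i\ge 1$, the element $y^ix$
is congruent modulo $J_z$ to $zy^{i-1}x\in y^{i-1}L$. Therefore $A=J_z+L$, and
the sum is direct for dimension reasons. So $z$ is the only element of $L$
congruent to $y$ modulo $J_z$. Our morphism is thus injective on geometric
points. Since both varieties have dimension $p-1$, it is birational.
The equalities
$$
x(y-z)=\left(y-\frac{x}{\sigma^{-1}(x)}z\right)\sigma^{-1}(x),\qquad
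y(y-z)=\big(y-\sigma(z)\big)y
$$
give the required formulas for the action.
\end{proof}

The split counterpart of $Z(a)$ is the variety
$$
Z_0(a)=\{z_0z_1\cdots z_{p-1}=a\}\subset\Gm^p.
$$
Let $\tau$ be the automorphism of its coordinate ring that sends $z_i$ to
$z_{i+1}$, with indices taken modulo $p$. Define the \emph{exponent} of a
Laurent monomial $w=\prod z_i^{a_i}$ as $\sum a_is^i\in\Lambda$, and its
\emph{degree} as $\sum a_i\in\ZZ$. On $Z_0(b)$ the exponent determines the
monomial up to a scalar factor, and
\begin{equation}\label{eq:norm}
w\cdot\tau(w)\cdots\tau^{p-1}(w)=b^{\deg w}.
\end{equation}
Let $\varepsilon\colon\Lambda\to\ZZ/p$ be the homomorphism with
$\varepsilon(s)=1$. Multiplication by $z_0\cdots z_{p-1}$ does not change the
exponent. So the monomials with exponent $\gamma$ have all possible degrees
congruent to $\varepsilon(\gamma)$ modulo $p$.

Let $R\subset k[Z_0(b)]$ be the span of the monomials with exponents in $\bbb$,
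and put
$$
W=\Spec R.
$$
The ring $R$ is preserved by $\tau$. It is a ring of Laurent polynomials in
$p-1$ variables, so $W$ is rational.

\begin{lemma}\label{lemma:quotient}
The quotient $X/G$ is birational
\begin{itemize}
\item[(i)] to the twisted form $\Spec\,(L\otimes_k R)^{\sigma\otimes\tau}$
of $W$, if $G=G_0$;

\item[(ii)] to $W/\langle\tau\rangle$, if $G\neq G_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:norm-model} we can replace $X$ by $Z(b)$. The linear forms
$z_i=\sigma^i(z)$ identify $L\otimes k[Z(b)]$ with $L\otimes k[Z_0(b)]$.
Under this identification the generator of the Galois group acts as
$\sigma\otimes\tau$, the class of $y$ acts as $1\otimes\tau$, and an element
$\xi\in\mu_m\cong G_0$ acts $L$-linearly by $z_i\mapsto\xi^{c^i}z_i$.
Hence the ring of $G_0$-invariants is $L\otimes R$, which gives (i) by Galois
descent. In case (ii) we must also take the invariants of $1\otimes\tau$.
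The elements $\sigma\otimes\tau$ and $1\otimes\tau$ generate the same group as
$\sigma\otimes 1$ and $1\otimes\tau$, so the result is $R^\tau$.
\end{proof}

\section{Rationality constructions}
\label{section:rational}

In this section we consider groups for which $\aaa(G)$ is principal.

\begin{lemma}\label{lemma:principal}
If $\aaa(G)$ is principal, then $W$ is $\tau$-equivariantly isomorphic to
$Z_0(b)$ in the case $m=n$, and to $Z_0(1)$ in the case $m=pn$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:G0}(ii), we have $\bbb=\gamma\Lambda$ for some $\gamma$.
If $m=pn$, then $\varepsilon(\gamma)=0$; put $e=0$. If $m=n$, then
$\varepsilon(\gamma)\neq 0$. The elements $1+s+\ldots+s^{j-1}$ with $0<j<p$ are
units of $\Lambda$, and multiplying $\gamma$ by one of them we can achieve
$\varepsilon(\gamma)=1$; put $e=1$.

Take a monomial $w$ of exponent $\gamma$ and degree $e$, and put
$w_i=\tau^i(w)$. The exponents of $w_0,\ldots,w_{p-2}$ form a basis of $\bbb$
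over $\ZZ$, and $w_0\cdots w_{p-1}=b^e$ by~\eqref{eq:norm}. Hence the functions
$w_i$ define an equivariant isomorphism $W\cong Z_0(b^e)$.
\end{proof}

The next lemma is a particular case of Klyachko's theorem \cite{Klyachko},
see also \cite{FvG}. In this case the proof is short, and we recall it.

\begin{lemma}\label{lemma:Klyachko}
Let $F=k[t]/(h)$, where $h$ is a separable polynomial of degree $p$, and let $E$
be a quadratic \'etale $k$-algebra. Let $\Omega$ and $\Omega'$ be the sets of
homomorphisms of $F$ and $E$ to $\bar{k}$ over $k$. Then the torus $Q$ with
character lattice $I_\Omega\otimes I_{\Omega'}$ is rational.
\end{lemma}

\begin{proof}
The torus $Q$ is the quotient of $R_{F\otimes E/k}\Gm$ by the product of its
subtori $R_{F/k}\Gm$ and $R_{E/k}\Gm$. Let $U\subset F$ be the space of
polynomials in $t$ of degree at most $d=(p-1)/2$. The inclusion
$U\otimes E\subset F\otimes E$ induces a rational map
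$$
R_{E/k}\PP^{d}\dashrightarrow Q.
$$
Its source is rational and has dimension $p-1=\dim Q$. So it is enough to check
that the map is generically injective over $\bar{k}$. A general point of the
source is represented by a pair $(f,g)$ of coprime polynomials of degree $d$,
each defined up to a scalar. If $(f',g')$ has the same image, then after
rescaling we have $fg'=f'g$ in $F\otimes\bar{k}$. Both sides have degree less
than $p$, so this is an equality of polynomials. Hence $(f',g')$ is proportional
to $(f,g)$.
\end{proof}

\begin{lemma}\label{lemma:cyclic-quotient}
If $\zeta+\zeta^{-1}\in k$, then $Z_0(a)/\langle\tau\rangle$ is rational for
every $a\in k^*$.
\end{lemma}

\begin{proof}
Put $F=k[t]/(t^p-a)$, and consider the torus $S=(R_{F/k}\Gm)/\Gm$.
For $v\in F$, denote by $v_i$ the coefficient of $t^i$ in $v$. The formulas
$$
z_0=\frac{av_{p-1}}{v_0},\qquad z_i=\frac{v_{i-1}}{v_i},\quad 1\le i\le p-1,
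$$
define a birational map $S\dashrightarrow Z_0(a)$, and $z_i(tv)=z_{i-1}(v)$.
Thus $Z_0(a)/\langle\tau\rangle$ is birational to the torus
$S/\langle t\rangle$.

Let $\Omega\subset\bar{k}$ be the set of roots of $t^p-a$. The character lattice
of $S$ is $I_\Omega$. The character lattice $M$ of $S/\langle t\rangle$ is the
kernel of the surjection
$$
I_\Omega\to\mu_p,\qquad
\sum a_\omega[\omega]\mapsto\prod\omega^{a_\omega}.
$$
Let $u$ be the operator $[\omega]\mapsto[\zeta\omega]$. Letting $s$ act as $u$,
we make $I_\Omega$ a free $\Lambda$-module of rank $1$. The sublattice
$(u-1)I_\Omega$ has index $p$ and lies in $M$, so it equals $M$. As $1+s$ is a
unit of $\Lambda$, we obtain
$$
M=(u-u^{-1})I_\Omega.
$$
By assumption, the set $\Omega'=\{\zeta,\zeta^{-1}\}$ is Galois invariant.
An element of the Galois group commutes with $u-u^{-1}$ if it fixes $\zeta$, and
anticommutes with it otherwise. Therefore $u-u^{-1}$ gives an isomorphism of
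Galois modules $I_\Omega\otimes I_{\Omega'}\cong M$, and
Lemma~\ref{lemma:Klyachko} applies.
\end{proof}

\begin{corollary}\label{corollary:principal}
Let $\aaa(G)$ be principal. If $|G|$ is coprime to $p$, then $X/G$ is birational
to $X$. If $|G|$ is divisible by $p$ and $\zeta+\zeta^{-1}\in k$, then $X/G$ is
rational.
\end{corollary}

\begin{proof}
We use Lemmas~\ref{lemma:quotient} and~\ref{lemma:principal}.
If $|G|$ is coprime to $p$, then $G=G_0$ and $m=n$. So $X/G$ is birational to
$Z(b)$, and hence to $X$. If $G=G_0$ and $m=pn$, then $X/G$ is birational to
$Z(1)$. The map $x\mapsto x/\sigma^{-1}(x)$ identifies the latter with the
rational torus $(R_{L/k}\Gm)/\Gm$. If $G\neq G_0$, then $X/G$ is birational to
the quotient of $Z_0(b)$ or $Z_0(1)$ by $\tau$, and we conclude by
Lemma~\ref{lemma:cyclic-quotient}.
\end{proof}

\section{Obstructions to stable rationality}
\label{section:obstructions}

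Both of our obstructions are read off from the following classical invariant.

\begin{theorem}[{see \cite[Appendice~2.A]{CTS}}]\label{theorem:Pic}
Let $Y$ and $Y'$ be stably birational smooth projective geometrically integral
varieties over $k$. Then there are permutation lattices $P$ and $P'$ and an
isomorphism of Galois modules
$$
\Pic(Y_{\bar{k}})\oplus P\cong\Pic(Y'_{\bar{k}})\oplus P'.
$$
\end{theorem}

\begin{corollary}\label{corollary:resolution}
Let $V$ be a smooth geometrically integral quasi-projective variety which is
stably birational to a Severi--Brauer variety, possibly a trivial one. Put
$M=\bar{k}[V]^*/\bar{k}^*$ and $N=\Pic(V_{\bar{k}})$. Assume that
$\Gal(\bar{k}/k)$ acts on $M$ and $N$ through a finite quotient $\Gamma$.
\begin{itemize}
\item[(i)] If $N=0$, there is an exact sequence $0\to M\to P_1\to P_2\to 0$.

\item[(ii)] If $M=0$, there is an exact sequence $0\to P_1\to P_2\to N\to 0$.
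\end{itemize}
In both cases $P_1$ and $P_2$ are permutation lattices for $\Gamma$.
\end{corollary}

\begin{proof}
Let $Y$ be a smooth projective compactification of $V$, and let $D$ be the
permutation lattice of divisors on $Y_{\bar{k}}$ supported outside
$V_{\bar{k}}$. We have an exact sequence
$$
0\to M\to D\to\Pic(Y_{\bar{k}})\to N\to 0.
$$
The geometric Picard group of a Severi--Brauer variety is $\ZZ$. By
Theorem~\ref{theorem:Pic}, after adding the same permutation lattice to the two
middle terms we make both of them permutation lattices. This gives the required
sequences for the group $\Gal(\bar{k}/k)$.

Now take invariants under the kernel $\Gamma_0$ of
$\Gal(\bar{k}/k)\to\Gamma$. The sequences stay exact, because
$H^1(\Gamma_0,M)=0$ and $H^1(\Gamma_0,P_1)=0$. The lattice $P_i^{\Gamma_0}$ has a
basis of orbit sums, which is permuted by $\Gamma$.
\end{proof}

We begin with the ideal class, following the argument of \cite{Swan}.

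\begin{proposition}\label{proposition:ideal}
Let $G=G_0$. If $X/G$ is stably birational to a Severi--Brauer variety, then
$\aaa(G)$ is principal.
\end{proposition}

\begin{proof}
Let $V$ be the variety from Lemma~\ref{lemma:quotient}(i). Then
$\Pic(V_{\bar{k}})=0$ and $\bar{k}[V]^*/\bar{k}^*\cong\bbb$. The Galois group
acts on $\bbb$ through $\Gamma=\Gal(L/k)$, with $\sigma$ acting as $s$.
Corollary~\ref{corollary:resolution}(i) provides an exact sequence
$$
0\to\bbb\to P_1\to P_2\to 0,
$$
where each $P_i$ is a sum of copies of $\ZZ$ and $\ZZ[\Gamma]$. The kernel
$P_i'$ of $1+\sigma+\ldots+\sigma^{p-1}$ on $P_i$ is a free $\Lambda$-module,
and we get an exact sequence of $\Lambda$-modules
$$
0\to\bbb\to P_1'\to P_2'.
$$
Its last map is surjective, since $P_i'=(\sigma-1)P_i$. Hence
$\bbb\oplus P_2'\cong P_1'$. Taking top exterior powers over $\Lambda$, we see
that $\bbb$ is principal. By Lemma~\ref{lemma:G0}(ii), so is $\aaa(G)$.
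\end{proof}

For the second obstruction, assume that $G\neq G_0$ and $m=n$. Choose
$\beta\in\bar{k}$ with $\beta^p=b$, and put
$$
\Gamma=\Gal\big(k(\zeta,\beta)/k\big),\qquad
\Pi=\Gal\big(k(\zeta,\beta)/k(\zeta)\big),\qquad
\Delta=\Gamma/\Pi.
$$
As $b$ is not a $p$-th power in $k$, the group $\Pi$ has order $p$.
Let $W^\circ\subset W$ be the complement of the fixed locus of $\tau$. By
Lemma~\ref{lemma:quotient}(ii), the smooth variety
$$
V=W^\circ/\langle\tau\rangle
$$
is birational to $X/G$.

\begin{lemma}\label{lemma:Pic}
Under these assumptions $\bar{k}[V]^*=\bar{k}^*$. The Galois module
$N=\Pic(V_{\bar{k}})$ is killed by $p$ and fits into an exact sequence
$$
0\to\mu_p\to N\to\ZZ/p\to 0.
$$
The Galois group acts on $N$ through $\Gamma$, and $\Pi$ acts non-trivially.
\end{lemma}

\begin{proof}
The variety $W$ is a torus with character lattice $\bbb$, and $\tau$ acts on
this lattice as $s$. Since $\bbb/(1-s)\bbb$ is finite, $\tau$ has finitely many
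fixed points. As $\dim W\ge 2$, the variety $W^\circ_{\bar{k}}$ has trivial
Picard group, and its group of invertible functions is
$\mathcal{U}=\bar{k}[W]^*$. We have an exact sequence
\begin{equation}\label{eq:units}
1\to\bar{k}^*\to\mathcal{U}\to\bbb\to 0,
\end{equation}
in which the Galois action on $\bbb$ is trivial, because the monomials are
defined over~$k$. Put $C=\langle\tau\rangle$. Since $\bbb^C=0$, we get
$\bar{k}[V]^*=\mathcal{U}^C=\bar{k}^*$.

Descent along the \'etale cover $W^\circ\to V$ gives a Galois equivariant
isomorphism $N\cong H^1(C,\mathcal{U})$. In particular, $N$ is killed by $p$.
Furthermore,
$$
H^1(C,\bar{k}^*)=\mu_p,\qquad H^1(C,\bbb)=\bbb/(1-s)\bbb\cong\ZZ/p,\qquad
H^2(C,\bar{k}^*)=0.
$$
So the cohomology sequence of \eqref{eq:units} is the sequence in the statement.

The ideal $\bbb$ contains $n$, so there is $\gamma\in\bbb$ with
$\varepsilon(\gamma)=1$. Let $w$ be a monomial of exponent $\gamma$ and degree
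$1$. By \eqref{eq:norm}, the function $w/\beta$ has norm $1$ with respect to
$C$, and thus defines a class $\eta\in H^1(C,\mathcal{U})$. Since
$\gamma\notin(1-s)\bbb$, the group $N$ is generated by $\eta$ and $\mu_p$.
For $g\in\Gal(\bar{k}/k)$, the class $g(\eta)-\eta$ is the element
$\beta/g(\beta)$ of $\mu_p$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{proposition:cosine}
Let $G\neq G_0$ and $m=n$. If $X/G$ is stably rational, then
$\zeta+\zeta^{-1}\in k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:Pic} and Corollary~\ref{corollary:resolution}(ii), there is
an exact sequence of $\Gamma$-modules
$$
0\to\ZZ[\Omega_1]\to\ZZ[\Omega_2]\to N\to 0
$$
for some finite $\Gamma$-sets $\Omega_1$ and $\Omega_2$. Consider its Tate
cohomology with respect to $\Pi$, together with the natural action of $\Delta$.

A generator $\rho$ of $\Pi$ acts on $N\cong\FF_p^2$ as a non-trivial unipotent
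operator, so both the kernel and the image of $\rho-1$ are equal to $\mu_p$.
The norm element of $\Pi$ acts as $(\rho-1)^{p-1}$, which is zero because
$p\ge 3$. Hence
$$
\widehat{H}^{-1}(\Pi,N)=N/\mu_p=\ZZ/p,\qquad \widehat{H}^0(\Pi,N)=\mu_p.
$$
For the permutation lattices we have
$$
\widehat{H}^{\pm 1}(\Pi,\ZZ[\Omega_i])=0,\qquad
\widehat{H}^0(\Pi,\ZZ[\Omega_i])=\FF_p[\Omega_i^\Pi].
$$
Thus we obtain an exact sequence of representations of $\Delta$ over $\FF_p$:
$$
0\to\ZZ/p\to\FF_p[\Omega_1^\Pi]\to\FF_p[\Omega_2^\Pi]\to\mu_p\to 0.
$$
They are semisimple, since $|\Delta|$ divides $p-1$. Therefore
$$
\mu_p\oplus\FF_p[\Omega_1^\Pi]\cong\ZZ/p\oplus\FF_p[\Omega_2^\Pi].
$$
Permutation representations are self-dual. Comparing the multiplicities of
irreducible summands in this isomorphism and in the dual one, we find that
$\mu_p$ is self-dual as well. So every element of $\Delta$ sends $\zeta$ to
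$\zeta^{\pm 1}$, which means that $\zeta+\zeta^{-1}\in k$.
\end{proof}

\section{Proofs of the main results}
\label{section:proof}

It remains to put together the results of
Sections~\ref{section:rational} and~\ref{section:obstructions}, and to construct
the examples.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We may assume that $G$ is non-trivial. If $|G|$ is coprime to $p$, then
$G=G_0$, and (i) follows from Corollary~\ref{corollary:principal} and
Proposition~\ref{proposition:ideal}.

In case (ii) we have $\zeta\notin k$. So $m=n$ by Lemma~\ref{lemma:G0}(ii), and
hence $G\neq G_0$. By Lemma~\ref{lemma:quotient}(ii), the quotient $X/G$ is
dominated by the rational variety $W$. It is not stably rational by
Proposition~\ref{proposition:cosine}.

The first part of (iii) is contained in Corollary~\ref{corollary:principal}.
If $\aaa(G)$ is not principal, then $n>1$. For an abelian group this gives
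$G=G_0$ by Lemma~\ref{lemma:G0}(i), and the second part of (iii) follows from
Proposition~\ref{proposition:ideal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:failure}]
By the Albert--Brauer--Hasse--Noether theorem, a central division algebra over
$\QQ$ is cyclic. If it has degree $p$, it thus contains a non-central element
$y$ with $y^p\in\QQ$. This element defines an automorphism of order $p$.
Since $\zeta+\zeta^{-1}\notin\QQ$ for $p\ge 5$, assertion (i) follows from
Theorem~\ref{theorem:main}(ii).

Let $p\ge 23$. Then $\Cl(\Lambda)\neq 0$, and by the Chebotarev density theorem
every ideal class contains infinitely many prime ideals of degree $1$. Hence
there is a prime $\ell\equiv 1\pmod p$ such that one of the prime ideals of
$\Lambda$ over $\ell$ is not principal. These ideals are conjugate, so none of
them is principal. Put $L=\QQ(\mu_{p\ell})$, and let $k$ be the subfield with
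$\zeta\in k$ and $[L:k]=p$. Let $\sigma$ generate $\Gal(L/k)$. Choose
$b\in k^*$ with valuation $1$ at some prime of $k$ that is inert in $L$. Then
$b$ is not a norm from $L$, so the cyclic algebra $A=(L/k,\sigma,b)$ is a
division algebra.

All elements of $\mu_{p\ell}$ have norm $1$ over $k$. By Hilbert's Theorem 90,
the preimages of $\mu_\ell$ and $\mu_{p\ell}$ under the map
$x\mapsto x/\sigma^{-1}(x)$ are cyclic subgroups $G'\subset G\subset L^*/k^*$
of orders $\ell$ and $p\ell$. The ideal $\aaa(G')=\aaa(G)$ is a prime ideal over
$\ell$. So assertion~(ii) follows from Theorem~\ref{theorem:main}(i),(iii).
\end{proof}

\begin{example}
Let $L$ be the real subfield of $\QQ(\mu_{11})$. It is cyclic of degree $5$, and
$2$ is inert in it. So the algebra $(L/\QQ,\sigma,2)$ defines a non-trivial
Severi--Brauer fourfold $X$ over $\QQ$. Let $G$ be the group of order $5$
generated by the class of $y$, and put $F=\QQ(\sqrt[5]{2})$. As in the proof of
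Lemma~\ref{lemma:cyclic-quotient}, the quotient $X/G$ is birational to the
quotient of the torus $(R_{F/\QQ}\Gm)/\Gm$ by the subgroup generated by
$\sqrt[5]{2}$. It is unirational but not stably rational over $\QQ$, and it
becomes rational over $\QQ(\sqrt{5})$, where $X$ still has no points. For a
general study of stable rationality of four-dimensional tori, see \cite{HY}.
\end{example}

\begin{remark}\label{remark:Noether}
Consider the case not covered by Theorem~\ref{theorem:main}, and assume for
simplicity that $G\cong\ZZ/n\rtimes\ZZ/p$. Over $\bar{k}$ the action of $G$ lifts
to a faithful linear representation of dimension $p$. Therefore stable
rationality of $X/G$ would imply that the field of invariants of this
representation is stably rational over $\bar{k}$. As far as we know, this
instance of Noether's problem is open when $\aaa(G)$ is not principal, for
example for the group $\ZZ/47\rtimes\ZZ/23$.
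\end{remark}

\end{document}
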